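\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pchen}{\mathbb{P}_{\mathrm{Chen}}}
\newcommand{\ud}{\overline{d}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Short proofs of intersectivity theorems for sparse sets}
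\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an infinite set $E\subset\N$, call $R\subset\N$ \emph{$E$-intersective} when every set of positive upper density in $E$ has two elements whose difference lies in $R$. Let $\P$ be the set of primes. We give simpler proofs of the following theorems of Bienvenu, Griesmer, Le and L\^e.
\begin{enumerate}
\item The shifted Chen primes $\Pchen+1$ are intersective and $\P$-intersective. Our proof needs no Gowers norms, ergodic theory or pseudorandom majorant.
\item Some intersective set fails to be $\P$-intersective. We write one down and verify it in a few lines.
\item For each $E$, some chromatically $E$-intersective set fails to be intersective. We construct it from a single group rotation.
\end{enumerate}
We also extend the existence statement in (2) from $\P$ to all infinite sets of zero Banach density, which answers two of their questions.
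\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Differences in dense sets and in sparse sets}
Write $\N=\{1,2,\ldots\}$ and $[N]=\{1,\ldots,N\}$, and let $\P$ be the set of primes. For an infinite set $E\subset\N$, put
\[
\ud_E(A)=\limsup_{N\to\infty}\frac{|A\cap E\cap[N]|}{|E\cap[N]|},
\qquad
d^*(E)=\lim_{N\to\infty}\max_{t\in\Z}\frac{|E\cap(t+[N])|}{N}.
\]
We write $d_E(A)$ when the first limit exists, and drop the subscript when $E=\N$.

\begin{definition}
A set $R\subset\N$ is \emph{$E$-intersective} if it meets $A-A$ whenever $A\subset E$ and $\ud_E(A)>0$. For $E=\N$ and $E=\P$ we say \emph{intersective} and \emph{prime intersective}.
\end{definition}

S\'ark\"ozy \cite{Sarkozy} showed that $\P-1$ and $\P+1$ are intersective. After Green \cite{Green} introduced his transference principle, results of this kind were carried over to the primes, for instance by Li and Pan \cite{LiPan}. Bienvenu, Griesmer, Le and L\^e \cite{BGLL} then compared the absolute and relative notions systematically.

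This paper reproves their Theorems A--E, which include all four assertions of their abstract. We keep their lettering, and other numbers refer to the arXiv version of January 2024. The proofs of Theorems \ref{A}, \ref{B}, \ref{C} and \ref{E} are simpler than the original ones. For Theorem \ref{D} we follow their short argument. We do not treat their Theorems F and G, and we use no result of \cite{BGLL} as an input.

\subsection{Shifted Chen primes}
Let $\Pchen$ be the set of primes $p$ for which $p+2$ has at most two prime factors, counted with multiplicity. Chen \cite{Chen} showed that it is infinite.

\begin{Maintheorem}\label{A}
The set $\Pchen+1$ is intersective, and it is prime intersective.
\end{Maintheorem}

The proof in \cite{BGLL} rests on the transference principle of Bienvenu, Shao and Ter\"av\"ainen \cite{BST}, and so on higher order Fourier analysis and a Bombieri--Vinogradov theorem for nilsequences. It also uses a uniform multiple recurrence theorem and the Green--Tao theorem \cite{GT}. These tools yield multiple recurrence statements \cite[Propositions 2.2 and 2.3]{BGLL}, which we do not recover.

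For Theorem \ref{A} itself, ordinary Fourier analysis suffices. We smooth the autocorrelation of the given set into a nonnegative trigonometric polynomial, and control the error by the large sieve. One argument covers both assertions. The only deep input is Chen's theorem with a trigonometric weight, due to Matom\"aki and Shao \cite{MS}. It is the linear-phase predecessor of the sieve input to \cite{BST}. Something of this kind is unavoidable, since Theorem \ref{A} implies that $\Pchen+1$ meets every Bohr neighborhood of $0$.

\subsection{Intersective sets that are not prime intersective}
A set of integers is \emph{thick} if it contains arbitrarily long intervals of $\N$, and \emph{syndetic} if its complement in $\N$ is not thick. It is \emph{thickly syndetic} if, for each $k$, it contains intervals of length $k$ that recur with bounded gaps in $\N$. It is \emph{piecewise syndetic} if its complement in $\N$ is not thickly syndetic. It is well known that thick subsets of $\N$ are intersective. The next two theorems therefore answer a question of L\^e \cite[Problem 6]{Le}.

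\begin{Maintheorem}\label{B}
Some $A\subset\P$ with $d_\P(A)=1$ has a difference set that is not syndetic. Thus $\N\setminus(A-A)$ is thick and intersective, but is not prime intersective.
\end{Maintheorem}

\begin{Maintheorem}\label{C}
Given $\epsilon\in(0,1)$, there is $A\subset\P$ with $d_\P(A)\geq1-\epsilon$ for which $\P-A$ is not piecewise syndetic. Thus $\N\setminus(\P-A)$ is thickly syndetic, but is not prime intersective.
\end{Maintheorem}

For Theorem \ref{B} we use the same sieve bound as \cite{BGLL}, but replace their two-stage construction by one explicit deletion. For Theorem \ref{C}, the prime number theorem in progressions replaces both the Bohr compactification and the pointwise ergodic theorem along the primes. Proposition \ref{prop:banach} shows that L\^e's question can be answered from $d^*(\P)=0$ alone. It also settles \cite[Questions 7.5 and 7.6]{BGLL}.

\subsection{The converse implication}
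No example of the opposite kind exists, whatever the ambient set.

\begin{Maintheorem}\label{D}
If $E\subset\N$ is infinite and $R$ is $E$-intersective, then $R$ is intersective.
\end{Maintheorem}

\subsection{Chromatic and density intersectivity}
Call $R\subset\N$ \emph{chromatically $E$-intersective} if every finite coloring of $E$ gives the same color to two elements whose difference lies in $R$.

\begin{Maintheorem}\label{E}
Every infinite $E\subset\N$ admits a chromatically $E$-intersective set that is neither intersective nor $E$-intersective.
\end{Maintheorem}

The case $E=\N$ is due to K\v{r}\'{\i}\v{z} \cite{Kriz}; see also the account of Ruzsa's version in \cite{McC}. The proof in \cite{BGLL} follows Griesmer \cite{Griesmer} and glues finite examples together by induction. We keep the two basic ideas of these works, namely Kneser graphs and sets defined by a majority vote, but need no gluing. We place all the Kneser graphs in $E$ at once, and observe that the resulting distance graph is bipartite on a set of upper density close to $1$.

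\medskip
\textbf{Outline of the paper.} Section \ref{sec:chen} proves Theorem \ref{A}, and Section \ref{sec:sep} proves Theorems \ref{B} and \ref{C}. Theorems \ref{D} and \ref{E} occupy Sections \ref{sec:converse} and \ref{sec:chrom}. Two questions are raised in Section \ref{sec:open}.

\section{Shifted Chen primes}\label{sec:chen}

\subsection{Preliminaries}
Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\Z$. In this section the constants in $\ll$, $\gg$ and $O(\cdot)$ are absolute. For $w\geq2$ put $W=\prod_{p\leq w}p$. A function on $\Z$ has \emph{complexity at most $M$} if it is a sum of at most $M$ terms $b\,e(\alpha n)$ with $|b|\leq M$ and $\alpha\in\R$.

\begin{theorem}[{Matom\"aki--Shao \cite[Theorem 2.6]{MS}}]\label{thm:MS}
There is an absolute constant $c>0$ with the following property. Let $M\geq1$, let $w$ be large in terms of $M$, and let $X\in\N$ be large in terms of $M$ and $w$. Let $C_X$ be the set of $n\in(X,2X]$ such that $Wn-1\in\Pchen$ and all prime factors of $Wn+1$ are at least $X^{1/100}$. Then every $\chi:\Z\to\R_{\geq0}$ of complexity at most $M$ satisfies
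\[
\Big(\frac{\phi(W)}{W}\log X\Big)^2\sum_{n\in C_X}\chi(n)\geq c\Big(\sum_{X<n\leq2X}\chi(n)-\frac{X}{w^{1/3}}\Big).
\]
\end{theorem}

In the notation of \cite{MS}, this is the case $b=W-1$, $t=-1$, applied to $\chi(-\,\cdot)$, with the variable shifted by $1$. Note that both $b$ and $b+2$ are coprime to $W$.

We also need the two halves of the classical large sieve \cite[Theorem 7.7 and Lemma 7.15]{IK}. Let $U(\theta)=\sum_{n\leq N}a_ne(-n\theta)$. If $\theta_1,\theta_2,\ldots$ are $\rho$-separated modulo $1$, then
\begin{equation}\label{eq:LS}
\sum_j|U(\theta_j)|^2\leq(N+\rho^{-1})\sum_n|a_n|^2.
\end{equation}
If $q$ is squarefree and $(a_n)$ vanishes on $\kappa<p$ residue classes modulo each prime $p\mid q$, then Montgomery's inequality states that, for all $\theta$,
\begin{equation}\label{eq:Mont}
|U(\theta)|^2\prod_{p\mid q}\frac{\kappa}{p-\kappa}\leq\sum_{\substack{a\bmod q\\(a,q)=1}}|U(\theta+a/q)|^2.
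\end{equation}

Given $w\geq2$ and $N\geq2$, set
\[
L=\frac{\phi(W)}{W}\log N,\qquad Q=N^{1/300},\qquad G=\Z/2N\Z,\qquad \wh G=\tfrac1{2N}\Z/\Z.
\]
We identify $G$ with $[2N]$, write $\E$ for the average over $G$, and put $\wh h(\theta)=\E_n h(n)e(-n\theta)$.

\subsection{A restriction estimate}
The next lemma is a form of the restriction theorem of Green and Tao \cite{GTres}. The inequality \eqref{eq:K} behind it is of the type proved by Ramar\'e \cite{Ramare} for primes, and by Bera and Viswanadham \cite{BV} for sifted sets. Those papers use an enveloping sieve. We obtain it directly from \eqref{eq:LS} and \eqref{eq:Mont} by discarding a few moduli.

\begin{lemma}\label{lem:res}
Let $\kappa\in\{0,1,2\}$, and let $S\subset[N]$ avoid $\kappa$ residue classes modulo each prime in $(w,Q]$. Then $h=L^\kappa1_S$ satisfies $\sum_{\theta\in\wh G}|\wh h(\theta)|^{5/2}\ll1$.
\end{lemma}

\begin{proof}
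For $\kappa=0$ this follows from Parseval's identity, so let $\kappa\in\{1,2\}$. We claim that for every $\Theta\subset\wh G$ with $K\geq1$ elements,
\begin{equation}\label{eq:K}
\sum_{\theta\in\Theta}|\wh h(\theta)|^2\ll(\log2K)^\kappa\,\wh h(0).
\end{equation}
This suffices. Taking $\Theta=\{0\}$ gives $\wh h(0)\ll1$. Hence the $K$-th largest value of $|\wh h|$ on $\wh G$ is $O(K^{-1/2}\log2K)$, and the $5/2$-th powers of these bounds are summable.

Let $\theta,\theta'\in\Theta$ be distinct. Since $Q^4\leq N$, at most one rational $u$ modulo $1$ with denominator at most $Q^2$ satisfies $\|\theta-\theta'-u\|<1/(2N)$. If there is one, it is nonzero, and we mark a prime factor of its reduced denominator. Let $D$ be the product of the marked primes. There are at most $K^2$ of them, so $\phi(D)/D\gg1/\log2K$ by Mertens' theorem.

Consider the points $\theta+a/q$, where $\theta\in\Theta$, $q\leq Q$, $(q,DW)=1$ and $a$ is a reduced residue modulo $q$. They are $1/(2N)$-separated. Indeed, two points with the same $\theta$ are at least $Q^{-2}$ apart. If $\theta+a/q$ and $\theta'+a'/q'$ were closer than $1/(2N)$ with $\theta\neq\theta'$, then $u=a'/q'-a/q$ would have a marked prime in its denominator, contrary to $(qq',D)=1$. Summing \eqref{eq:Mont} over $\theta$ and squarefree $q$, and applying \eqref{eq:LS}, we get
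\[
J\sum_{\theta\in\Theta}|\wh h(\theta)|^2\leq\frac{3N}{(2N)^2}\sum_nh(n)^2=\frac32L^\kappa\,\wh h(0),
\qquad
J:=\sum_{\substack{q\leq Q\\(q,DW)=1}}\mu^2(q)\prod_{p\mid q}\frac{\kappa}{p-\kappa}.
\]
Now $\kappa/(p-\kappa)=\sum_{i\geq1}(\kappa/p)^i$, and $\sum_{n\leq y,\,(n,m)=1}1/n\geq(\phi(m)/m)\log y$ for all $m,y\geq1$. With $\Omega(n)$ the number of prime factors of $n$ with multiplicity, it follows that
\[
J\geq\sum_{\substack{n\leq Q\\(n,DW)=1}}\frac{\kappa^{\Omega(n)}}n
\geq\Bigg(\sum_{\substack{n\leq Q^{1/\kappa}\\(n,DW)=1}}\frac1n\Bigg)^{\kappa}
\gg\Big(\frac{\phi(D)}{D}L\Big)^\kappa\gg\Big(\frac{L}{\log2K}\Big)^\kappa.
\]
This proves \eqref{eq:K}.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Smoothing along the large spectrum is Green's idea \cite{Green}, and doing so with a trigonometric polynomial follows \cite[Section 4]{MS}. We smooth an autocorrelation, which is even and has a large mean, so the main term is positive for free.

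\begin{proof}
Let $A\subset\N$ with $\ud(A)>0$, or let $A\subset\P$ with $\ud_\P(A)>0$. Put $\kappa=0$ in the first case and $\kappa=1$ in the second. There is $\delta>0$, depending only on $A$, such that for every $w$ there are arbitrarily large powers $N$ of $4$ and residues $b\in[W]$ for which
\[
S=\{n\in[N]:Wn+b\in A,\ Wn+b>Q\},\qquad f=L^\kappa1_S
\]
satisfy $\E f\geq\delta$. To see this, take a large $Y$ with $|A\cap[Y]|$ at least a fixed multiple of $Y/(\log Y)^\kappa$, let $N$ be the least power of $4$ with $WN\geq Y$, and pigeonhole over the classes modulo $W$ (the $\phi(W)$ reduced classes if $\kappa=1$). We shall choose $\eta\in(0,1)$ small in terms of $\delta$, then $w$ large in terms of $\delta$ and $\eta$, and finally $N$ large.

Let $C$ be the union of the sets $C_X$ for $X=\sqrt N,2\sqrt N,4\sqrt N,\ldots,N/2$, and put $g=L^21_C$. Modulo each prime in $(w,Q]$, the set $C$ avoids the two classes $\pm W^{-1}$, and $S$ avoids $-bW^{-1}$ if $\kappa=1$. By Lemma \ref{lem:res},
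\begin{equation}\label{eq:fg}
\sum_{\theta\in\wh G}\big(|\wh f(\theta)|^{5/2}+|\wh g(\theta)|^{5/2}\big)\ll1.
\end{equation}
Define the autocorrelation
\[
r(n)=\E_xf(x)f(x+n)=\sum_{\theta\in\wh G}|\wh f(\theta)|^2e(n\theta).
\]
It is enough to show that $\E\,gr>0$. Indeed, we then have $y-x\equiv n\pmod{2N}$ for some $x,y\in S$ and $n\in C$. All three lie in $[N]$, so $y-x=n$, and $Wn$ belongs to both $A-A$ and $\Pchen+1$.

\smallskip
\noindent\textbf{Smoothing.} Let $\Theta=\{\theta\in\wh G:|\wh g(\theta)|\geq\eta\}$, so that $|\Theta|\ll\eta^{-5/2}$ by \eqref{eq:fg}. With $H=\lceil1/\eta\rceil$, define a kernel of Bochner--Fej\'er type by
\[
\Gamma=\Big\{\sum_{\theta\in\Theta}m_\theta\theta:m_\theta\in\{0,\ldots,H-1\}\Big\}\subset\wh G,
\qquad
\beta(n)=\frac1{|\Gamma|}\Big|\sum_{\gamma\in\Gamma}e(n\gamma)\Big|^2.
\]
Then $\wh\beta(\theta)=|\Gamma\cap(\Gamma+\theta)|/|\Gamma|\in[0,1]$. For $\theta\in\Theta$, the set $\Gamma$ is a union of progressions with step $\theta$ and $H$ terms. Thus each $\gamma\in\Gamma\setminus(\Gamma+\theta)$ begins a run $\gamma,\gamma+\theta,\ldots$ of at least $H$ distinct elements of $\Gamma$, and different runs are disjoint. Hence $1-\wh\beta(\theta)\leq1/H\leq\eta$ on $\Theta$. Put
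\[
\chi(n)=\E_x\,r(x)\beta(n-x)=\sum_{\theta\in\Gamma-\Gamma}|\wh f(\theta)|^2\,\wh\beta(\theta)e(n\theta).
\]
This function is nonnegative and even, and $\E\chi=\wh f(0)^2\geq\delta^2$. Its complexity is at most some $M$ depending only on $\eta$.

\smallskip
\noindent\textbf{The main term.} Sum Theorem \ref{thm:MS} over the values of $X$ above, using $\log X\leq\log N$. As $\chi$ is even, $2N$-periodic and bounded by $M^2$, we obtain
\[
\sum_ng(n)\chi(n)\geq c\Big(\sum_{\sqrt N<n\leq N}\chi(n)-\frac N{w^{1/3}}\Big)
=c\Big(N\,\E\chi-\frac N{w^{1/3}}+O(M^2\sqrt N)\Big).
\]
So $\E\,g\chi\geq c\delta^2/4$ once $w$ and $N$ are large.

\smallskip
\noindent\textbf{The error term.} We have $(1-\wh\beta)|\wh g|^{1/2}\ll\eta^{1/2}$ on all of $\wh G$, because the first factor is small on $\Theta$ and the second is small off $\Theta$. By Parseval's identity and \eqref{eq:fg},
\[
|\E\,g(r-\chi)|\leq\sum_{\wh G}|\wh f|^2(1-\wh\beta)|\wh g|
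\ll\eta^{1/2}\sum_{\wh G}|\wh f|^2|\wh g|^{1/2}
\leq\eta^{1/2}\sum_{\wh G}\big(|\wh f|^{5/2}+|\wh g|^{5/2}\big)\ll\eta^{1/2}.
\]
Therefore $\E\,gr\geq c\delta^2/4-O(\eta^{1/2})$, which is positive for small $\eta$.
\end{proof}

\section{Deleting differences and proofs of Theorems \ref{B} and \ref{C}}\label{sec:sep}

\subsection{Proof of Theorem \ref{B}}
For any $E,R\subset\N$, the set $E\setminus(E+R)$ has no difference in $R$. Here we delete the \emph{larger} member of each offending pair. Consequently only the elements of $R$ below $x$ affect the count up to $x$.

\begin{proof}
Take the thick set $R=\bigcup_{k\geq1}(2^{2^k}+[k])$, and let $A=\P\setminus(\P+R)$. The upper bound sieve \cite[Theorem 3.11]{HR} gives, uniformly for $1\leq m\leq x$ and large $x$,
\[
|\{p\in\P:p\leq x,\ p+m\in\P\}|\ll\frac m{\phi(m)}\frac x{\log^2x}\ll\frac{x\log\log x}{\log^2x}.
\]
As $R$ has $O((\log\log x)^2)$ elements up to $x$, we delete $O(x(\log\log x)^3/\log^2x)=o(\pi(x))$ primes up to $x$. Thus $d_\P(A)=1$, while $A-A$ misses $R$.
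\end{proof}

\subsection{Proof of Theorem \ref{C}}
An interval of length $q$ contains at most $\phi(q)+\log_2q$ primes. Taking for $q$ the product of many initial primes shows that $d^*(\P)=0$.

\begin{proof}
For $i\in\N$ and squarefree $q$, the prime number theorem in progressions gives
\[
d_\P(\{p:(p+i,q)=1\})=\prod_{\ell\in\P,\ \ell\mid q,\ \ell\nmid i}\Big(1-\frac1{\ell-1}\Big).
\]
This tends to $0$ as $q$ runs through products of initial primes. So for each $k$ we can choose $q_k\geq k$, and then $N_k\geq q_k$, such that
\[
B_k=\{p\in\P:p>N_k,\ (p+i,q_k)=1\text{ for some }i\in[k]\}
\]
has at most $\epsilon2^{-k}\pi(x)$ elements up to $x$, for \emph{every} $x$. Let $A=\P\setminus\bigcup_kB_k$. Each $B_1\cup\cdots\cup B_K$ has a density in $\P$, since it is eventually defined by congruences. The union of the remaining $B_k$ has upper density at most $\epsilon2^{-K}$ in $\P$. Hence $d_\P(A)$ exists and is at least $1-\epsilon$.

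Fix $k$, and consider the blocks $jq_k+[k]$ with $j\geq0$. Suppose that $p-a$ lies in one of them, with $p\in\P$ and $a\in A$. Then $p\equiv a+i\pmod{q_k}$ for some $i\in[k]$. If $a>N_k$, then $p>q_k$, so $(a+i,q_k)=1$ and $a\in B_k$, which is false. Thus $\P-A$ meets the blocks only inside $\P-[N_k]$. This last set has zero Banach density, so it cannot meet arbitrarily many consecutive blocks. The blocks that miss $\P-A$ therefore recur with bounded gaps. As $k$ was arbitrary, $\N\setminus(\P-A)$ is thickly syndetic.
\end{proof}

\subsection{Sets of zero Banach density}
If upper density close to $1$ is enough, the deletion used for Theorem \ref{B} needs no arithmetic.

\begin{proposition}\label{prop:banach}
Let $E\subset\N$ be infinite with $d^*(E)=0$, and let $\epsilon>0$. There is a thick set $R\subset\N$ such that $A=E\setminus(E+R)$ satisfies $\ud_E(A)\geq1-\epsilon$.
\end{proposition}

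\begin{proof}
By a diagonal argument, choose an infinite set $\mathcal X\subset\N$ along which all the limits
\[
c_m=\lim_{X\in\mathcal X}\frac{|E\cap(E+m)\cap[X]|}{|E\cap[X]|},\qquad m\in\N,
\]
exist. Double counting gives $\sum_{m\leq M}c_m\leq\max_t|E\cap(t+[M])|=o(M)$. So for each $k$ there are intervals $I$ of length $k$, arbitrarily far to the right, with $\sum_{m\in I}c_m<\epsilon2^{-k}$.

Put $X_0=0$. Given $X_{k-1}$, choose such an interval $I_k$ to the right of $X_{k-1}$. Then choose $X_k\in\mathcal X$ to the right of $I_k$, so large that $E+(I_1\cup\cdots\cup I_k)$ contains less than a proportion $\epsilon$ of $E\cap[X_k]$. Let $R=\bigcup_kI_k$. The intervals after $I_k$ delete nothing from $[X_k]$, so $|A\cap[X_k]|\geq(1-\epsilon)|E\cap[X_k]|$ for all $k$.
\end{proof}

\begin{remark}
For $\epsilon<1$, the set $A-A$ is not syndetic, and $R$ is intersective but not $E$-intersective. For infinite $E$, this answers \cite[Question 7.5]{BGLL} negatively and \cite[Question 7.6]{BGLL} positively. By \cite[Proposition 3.2]{BGLL}, one cannot take $\epsilon=0$.
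\end{remark}

\section{The converse implication}\label{sec:converse}

The argument of this section is the one in \cite[Section 5]{BGLL}. We include it because the lemma is needed again below.

\begin{lemma}\label{lem:fatou}
Let $T$ preserve a probability measure $\mu$ on $Z$, let $Y\subset Z$ be measurable, and let $E\subset\N$ be infinite. Then $\ud_E(\{n\in\N:T^nz\in Y\})\geq\mu(Y)$ for some $z\in Z$.
\end{lemma}

\begin{proof}
The average of $1_Y(T^nz)$ over $n\in E\cap[N]$ lies in $[0,1]$ and has integral $\mu(Y)$. By Fatou's lemma, its upper limit as $N\to\infty$ has integral at least $\mu(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose that $\ud(B)>0$ and that $B-B$ misses $R$. Let $Z\subset\{0,1\}^\N$ be the orbit closure of $1_B$ under the shift $T$, and let $Y=\{z\in Z:z_1=1\}$. A suitable weak limit of averages along this orbit is an invariant measure $\mu$ with $\mu(Y)=\ud(B)$. No set $\{n:T^nz\in Y\}$ with $z\in Z$ has a difference in $R$, and by Lemma \ref{lem:fatou} one of them has positive upper density in $E$. So $R$ is not $E$-intersective.
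\end{proof}

\section{Chromatic and density intersectivity}\label{sec:chrom}

The vertices of the Kneser graph $KG(n,d)$ are the $d$-element subsets of $[n]$, and two are adjacent when they are disjoint. By Lov\'asz's theorem \cite{Lovasz}, its chromatic number is $n-2d+2$ for $n\geq2d$. Theorem \ref{E} follows from the next proposition on taking $E'=\N$ and $E'=E$. The case $E'=\N$ is \cite[Proposition 6.1]{BGLL}.

\begin{proposition}\label{prop:kriz}
Let $E\subset\N$ be infinite and let $\epsilon\in(0,1)$. There is a chromatically $E$-intersective set $R$ such that every infinite $E'\subset\N$ has a subset $A$ with $\ud_{E'}(A)\geq(1-\epsilon)/2$ and $R\cap(A-A)=\varnothing$.
\end{proposition}

\begin{proof}
Let $\T=\R/\Z$. For $k\geq1$ put $n_k=2d_k+k$ and $\Phi_k(x)=\sum_{t=1}^{n_k}\cos2\pi x_t$ on $\T^{n_k}$. By the central limit theorem, we can choose $d_1<d_2<\cdots$ so that $\{|\Phi_k|\leq k+1\}$ has measure less than $\epsilon2^{-k}$. In the compact group $Z=\prod_k\T^{n_k}$, the set
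\[
Y=\{(z_k)_k:|\Phi_k(z_k)|>k+1\text{ for all }k\}
\]
then has Haar measure at least $1-\epsilon$.

\smallskip
\noindent\textbf{The set $R$.} List the vertices of $KG(n_1,d_1),KG(n_2,d_2),\ldots$, one graph after another, as $v_1,v_2,\ldots$. Say that $v_i$ belongs to the graph numbered $k(i)$. Choose $a_i\in E$ with $a_{i+1}\geq100\,n_{k(i+1)}a_i$. Let $R_k$ be the set of differences $|a_i-a_{i'}|$ over the edges $v_iv_{i'}$ of the $k$-th graph, and let $R=\bigcup_kR_k$. A coloring of $E$ with $k$ colors induces a coloring of the $k$-th graph, whose chromatic number is $k+2$. So $R$ is chromatically $E$-intersective.

\smallskip
\noindent\textbf{The rotation.} Fix $j\geq1$ and $t\in[n_j]$. Put $\tau_i=1/2$ if $k(i)=j$ and $t\in v_i$, and $\tau_i=0$ otherwise. Define $s_i\in[0,1)$ recursively by $a_i\sum_{h\leq i}s_h/a_h\equiv\tau_i\pmod1$, and let $\alpha_{j,t}=\sum_hs_h/a_h$. Since $s_h=0$ when $k(h)<j$, the growth of the $a_i$ gives
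\[
\|a_i\alpha_{j,t}-\tau_i\|\leq\sum_{h>i,\ k(h)\geq j}\frac{a_i}{a_h}\leq\frac1{50n_j}\qquad\text{for all }i.
\]
Let $\alpha_j=(\alpha_{j,t})_t$ and $\alpha=(\alpha_j)_j\in Z$.

Take $r\in R_k$. If $j\neq k$, each coordinate of $r\alpha_j$ is within $1/(25n_j)$ of $0$. Adjacent vertices are disjoint, so $2d_k$ coordinates of $r\alpha_k$ are within $1/(25n_k)$ of $1/2$, and the other $k$ are that close to $0$. As $2\pi/25<1$, for all $x$ we have
\begin{equation}\label{eq:flip}
|\Phi_j(x+r\alpha_j)-\Phi_j(x)|<1\quad(j\neq k),
\qquad
|\Phi_k(x+r\alpha_k)+\Phi_k(x)|<2k+1.
\end{equation}

\smallskip
\noindent\textbf{The set $A$.} By Lemma \ref{lem:fatou}, there is $z\in Z$ for which $V=\{n\in E':z+n\alpha\in Y\}$ has $\ud_{E'}(V)\geq1-\epsilon$. Join two elements of $V$ when their difference lies in $R$, and label $n\in V$ by the sequence of signs of $\Phi_j(z_j+n\alpha_j)$, $j\geq1$. By \eqref{eq:flip} and the definition of $Y$, crossing an edge changes exactly one sign. Every cycle therefore has even length, and the graph is bipartite. One of its two sides is the required set $A$.
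\end{proof}

\section{Open questions}\label{sec:open}

Our proof of Theorem \ref{A} gives no useful rate, since $w$ must be large in terms of the complexity of $\chi$.

\begin{question}
How large can a subset of $[N]$ be if it has no difference in $\Pchen+1$?
\end{question}

Proposition \ref{prop:banach} produces a thick set, while for the primes Theorem \ref{C} produces a thickly syndetic one.

\begin{question}
For which infinite sets $E$ of zero Banach density is there a thickly syndetic set that is not $E$-intersective?
\end{question}

By \cite[Proposition 4.1]{BGLL}, it is sufficient that the closure of $E$ in the Bohr compactification of $\Z$ have measure zero.

\end{document}
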